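\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\ee}{\mathbf e}
\newcommand{\mm}{\mathbf m}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title[Effective correlation of length spectra]{Effective correlation of length spectra for convex projective surfaces and Anosov representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
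We prove a correlation theorem with a power-saving error term for the renormalized Hilbert length spectra of two convex projective surfaces. The main term is an explicit integral over the complexified Manhattan curve. Consequently, the asymptotic formula of Dai and Martone persists in exponentially small windows and is the first term of a complete expansion. The theorem holds for any finite number of Anosov length functions on a torsion-free hyperbolic group, in every direction interior to the cone they span, provided that no non-trivial linear combination of them is a homomorphism. We show that this condition is necessary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the joint distribution of length spectra at small scales. Let $S$ be a closed oriented surface of genus at least two. Given two convex projective structures on $S$, Dai and Martone \cite{DM} found the asymptotic number of closed curves whose two renormalized Hilbert lengths fall in windows of fixed size. This extended a theorem of Schwartz and Sharp \cite{SS} on hyperbolic surfaces. We obtain a formula for the same count with a power-saving error term, so that the windows may shrink exponentially fast. We also determine exactly which families of Anosov length functions obey such a formula.

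We begin with convex projective structures. For a group $\Gamma$, let $[\Gamma]$ be the set of its non-trivial conjugacy classes. A convex projective structure with holonomy $\rho\colon\Gamma=\pi_1(S)\to\mathrm{SL}(3,\R)$ assigns to $[\gamma]$ the \emph{Hilbert length} $\ell^H_\rho(\gamma)=\frac12\log(\lambda_1/\lambda_3)$, where $\lambda_1>\lambda_2>\lambda_3$ are the moduli of the eigenvalues of $\rho(\gamma)$. The \emph{entropy} $h(\rho)$ is the exponential growth rate of these lengths, and $h(\rho)\ell^H_\rho$ is the \emph{renormalized Hilbert length}. For two structures with renormalized lengths $L_1,L_2$, put
\[
\mathcal N(x;\eps_1,\eps_2)=\#\big\{[\gamma]\in[\Gamma]\ \big|\ L_1(\gamma)\in(x,x+\eps_1),\ L_2(\gamma)\in(x,x+\eps_2)\big\}.
\]
Let $q(s)$ be the abscissa of convergence of $t\mapsto\sum_{[\gamma]}e^{-tL_1(\gamma)-sL_2(\gamma)}$. The graph of $q$ is the \emph{Manhattan curve}. If $L_1\ne L_2$, then $q$ is real analytic, $q''>0$, and $q'(s_*)=-1$ for a unique $s_*$. We write $q_*=q(s_*)$. The \emph{correlation number} is $M=q_*+s_*\in(0,1)$; see \cite{Sharp,DM}. These facts are reproved below.

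\begin{thm}[Effective Correlation Theorem for Convex Projective Structures]\label{thm:convex}
Suppose that $L_1\neq L_2$, and fix $R>0$. There are $\delta,\eta>0$ such that, as $x\to\infty$ and uniformly in $\eps_1,\eps_2\in(0,R]$,
\[
\mathcal N(x;\eps_1,\eps_2)=\int_x^{x+\eps_1}\!\!\int_x^{x+\eps_2}\!\!\int_{-\delta}^{\delta}\frac{e^{X_1q(s_*+it)+X_2(s_*+it)}}{2\pi X_1}\,dt\,dX_2\,dX_1+O\big(e^{(M-\eta)x}\big).
\]
Moreover, there are bounded functions $C_n(\eps_1,\eps_2)$ such that for every $N\geq1$, uniformly in the range $\eps_1\eps_2\geq e^{-\eta x/2}$,
\[
\mathcal N(x;\eps_1,\eps_2)=\frac{(e^{q_*\eps_1}-1)(e^{s_*\eps_2}-1)}{q_*s_*\sqrt{2\pi q''(s_*)}}\,\frac{e^{Mx}}{x^{3/2}}\Big(1+\sum_{n=1}^{N-1}\frac{C_n(\eps_1,\eps_2)}{x^n}+O(x^{-N})\Big).
\]
\end{thm}

\begin{rem}
\begin{enumerate}
\item Taking $N=1$ and $\eps_i=h(\rho_i)\eps$ with $\eps$ fixed recovers \cite[Theorem 1.1]{DM}. The triple integral plays the part of the logarithmic integral in the prime geodesic theorem.
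\item The exponential scale is the right one, up to the value of $\eta$. Example \ref{ex:arith} exhibits empty windows for which the main term is exponentially large.
\end{enumerate}
\end{rem}

Theorem \ref{thm:convex} is a case of a statement about hyperbolic groups. Let $\Gamma$ be a torsion-free non-elementary hyperbolic group, with word length $|\gamma|$ and stable length $|\gamma|_\infty=\lim|\gamma^n|/n$. A representation $\rho\colon\Gamma\to\mathrm{PGL}(V)$ on a real vector space is \emph{projective Anosov} if its first two singular values satisfy $(\sigma_2/\sigma_1)(\rho(\gamma))\leq Ce^{-c|\gamma|}$ for some $C,c>0$. Let $\ell_\rho(\gamma)$ be the logarithm of the spectral radius of a lift of $\rho(\gamma)$ with determinant $\pm1$. An \emph{Anosov length function} is a finite real linear combination of such functions $\ell_\rho$. For a $\Theta$-Anosov representation into a semisimple group, every combination of the fundamental weights of $\Theta$, evaluated on the Jordan projection, is of this kind \cite[\S3]{GGKW}.

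Consider Anosov length functions $\ell_0,\dots,\ell_r$, with $r\geq1$ and $\ell_0\geq c|\cdot|_\infty$ for some $c>0$. Write $\ell'=(\ell_1,\dots,\ell_r)$ and $\ell=(\ell_0,\ell')$. We call them \emph{independent} if no non-trivial linear combination of them is a homomorphism $\Gamma\to\R$, the zero homomorphism included. For $s\in\R^r$, let $q(s)$ be the abscissa of convergence of $t\mapsto\sum_{[\gamma]}e^{-t\ell_0(\gamma)-s\cdot\ell'(\gamma)}$. Let $J\subset\R^r$ be the interior of the convex hull of the slopes $\ell'(\gamma)/\ell_0(\gamma)$.

In the independent case, Lemma \ref{lem:manhattan} shows that $q$ is real analytic with positive definite Hessian $q''$. It also shows that each $\omega\in J$ equals $-\nabla q(s)$ for a unique $s=s(\omega)$, and that $M(\omega)=q(s)+s\cdot\omega$ is positive. For small $\delta>0$ and $X=(X_0,X')\in\R_{>0}\times\R^r$, define
\begin{equation}\label{eq:Psi}
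\Psi_s(X)=\frac1{(2\pi)^rX_0}\int_{|t|\leq\delta}e^{X_0q(s+it)+X'\cdot(s+it)}\,dt .
\end{equation}

\begin{thm}[Effective Correlation Theorem for Anosov Representations]\label{thm:main}
Let $\ell_0,\dots,\ell_r$ be independent. Fix a compact set $\Omega\subset J$ and $R>0$. There are $\delta,\eta>0$ such that, as $T\to\infty$,
\begin{equation}\label{eq:main}
\#\big\{[\gamma]\in[\Gamma]\ \big|\ \ell(\gamma)\in(T,T\omega)+B\big\}=\int_{(T,T\omega)+B}\Psi_{s(\omega)}(X)\,dX+O\big(e^{(M(\omega)-\eta)T}\big),
\end{equation}
uniformly over $\omega\in\Omega$ and over convex subsets $B$ of the ball $\{|X|\leq R\}$ in $\R^{r+1}$. The same formula counts primitive classes. For every $N\geq1$, uniformly over $\omega\in\Omega$ and $|X|\leq R$, and with $s=s(\omega)$,
\begin{equation}\label{eq:expansion}
\Psi_s\big((T,T\omega)+X\big)=\frac{e^{q(s)X_0+s\cdot X'}}{\sqrt{(2\pi)^r\det q''(s)}}\,\frac{e^{M(\omega)T}}{T^{1+r/2}}\Big(1+\sum_{n=1}^{N-1}\frac{Q_n(\omega,X)}{T^n}+O(T^{-N})\Big),
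\end{equation}
where the $Q_n$ are polynomials in $X$ with coefficients continuous in $\omega$.
\end{thm}

No Zariski density, irreducibility or Diophantine condition is imposed. The hypothesis of independence cannot be weakened: without it, equidistribution already fails at a polynomial scale.

\begin{thm}\label{thm:converse}
Suppose that $\ell_0,\dots,\ell_r$ are not independent, and let $k$ be the first Betti number of $\Gamma$. For large $T$, every unit cube in $\{X_0\leq T\}$ contains a cube of side $T^{-k-1}$ that contains no vector $\ell(\gamma)$.
\end{thm}

If the representations involved have semisimple Zariski closures, then independence is the same as linear independence (Lemma \ref{lem:ss}). This applies to Hitchin representations. For a Hitchin representation $\rho$ into $\mathrm{PSL}(n,\R)$ and a non-zero non-negative combination $\phi$ of the simple roots, let $\ell^\phi_\rho(\gamma)$ be the value of $\phi$ on the Jordan projection of $\rho(\gamma)$.

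\begin{thm}\label{thm:hitchin}
Theorem \ref{thm:main} applies to any linearly independent family of functions $\ell^{\phi_i}_{\rho_i}$, where the $\rho_i$ are Hitchin representations of $\pi_1(S)$, possibly of different dimensions. Theorem \ref{thm:convex} holds for any two such functions which remain distinct after each is multiplied by its entropy.
\end{thm}

By the independence lemma in \cite[\S6]{DM}, this covers every pair in \cite[Theorem 1.7]{DM}.

Several extensions of \cite{DM} are already known. Chow and Oh \cite{CO1,CO2} obtained the leading asymptotic for any number of Borel Anosov representations with Zariski dense product, in every interior direction. Kao \cite{Kao} obtained it for pairs of cusped Hitchin representations, locally uniformly in the slope. These results concern fixed windows and have no error term. For the related problem of local mixing, Guedes Bonthonneau, Lefeuvre and Weich \cite{GLW} proved an expansion in inverse powers of time under a Diophantine condition. Edwards, Lee and Oh \cite{ELO} derive polynomial error terms for Cartan projections from quantitative local mixing. Theorem \ref{thm:main} strengthens the length counts of \cite{DM,CO1,CO2}. We do not treat the holonomies and Cartan projections studied in \cite{CO1,CO2}, nor cusps, and our $\eta$ is not explicit.

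For a \emph{single} Anosov length function, power savings are due to Delarue, Monclair and Sanders \cite{DMS} and to Chow and Sarkar \cite{CS}. Their proofs rest on the method of Dolgopyat \cite{Dol}, as developed by Naud \cite{Naud} and Stoyanov \cite{Sto}. Correlations require a bound on transfer operators that is uniform over all \emph{directions} of a vector-valued frequency. As pointed out in \cite{CS}, the non-concentration property used in that method fails for the vector-valued problem in higher rank. The closest precedent for such a bound is due to Li \cite{Li}, who treated independent random products in split groups using sum-product estimates, and who suggested an application to exponentially shrinking targets.

Our bound is Theorem \ref{thm:dolgopyat}. We measure cylinders by a gauge that depends on the whole frequency vector. At that scale the leading terms of the cross-ratios belong to different simple roots, so they cannot cancel (Lemma \ref{lem:UNI}). The comparison of two inverse branches at two nearby points is Dolgopyat's idea, and partitions adapted to the size of the frequency appear in \cite{Sto,TZ}. We carry out the comparison through a variance identity in $L^2$. The passage to counting follows the pattern of \cite{Lalley,BL,Ana}.

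\subsection*{Structure of the paper}
Section \ref{sec:prelim} sets up the representations and the coding, and ends with the non-integrability lemma. Section \ref{sec:transfer} contains the estimates on transfer operators. Theorems \ref{thm:main} and \ref{thm:converse} are proved in Section \ref{sec:corr}. In Section \ref{sec:hitchin} we deduce Theorems \ref{thm:convex} and \ref{thm:hitchin} and discuss the size of the exponent.

\section{Preliminaries for Anosov length functions}\label{sec:prelim}

In \S\ref{ssec:anosov} and \S\ref{ssec:adapted} we rewrite the given length functions in terms of a convenient family of representations. In \S\ref{ssec:coding}--\S\ref{ssec:thermo} we translate the counting problem into symbolic dynamics. The non-integrability lemma is proved in \S\ref{ssec:UNI}. The letters $C,c$ denote positive constants that may change from line to line.

\subsection{Limit maps and weights}\label{ssec:anosov}

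We use the following facts from \cite{GGKW,BPS}. A projective Anosov representation $\rho$ on $V$ has continuous equivariant maps $\xi$ and $\xi^*$ from $\partial\Gamma$ to the lines and to the hyperplanes of $V$. One has $\xi(\zeta)\subset\xi^*(\zeta')$ if and only if $\zeta=\zeta'$. If $\gamma_n\to\zeta$ and $\gamma_n^{-1}\to\zeta'$, then
\begin{equation}\label{eq:limit}
\text{every limit of }\rho(\gamma_n)/\|\rho(\gamma_n)\|\text{ has image }\xi(\zeta)\text{ and kernel }\xi^*(\zeta').
\end{equation}
For $\gamma\neq1$ with attracting fixed point $\gamma^+$, the eigenvalue of largest modulus of $\rho(\gamma)$ is simple, with eigenline $\xi(\gamma^+)$. Recall also that finite-index subgroups of $\Gamma$ act minimally on $\partial\Gamma$.

Let $G$ be a real linear algebraic group, possibly disconnected, with semisimple Lie algebra $\mathfrak g$. It has a Cartan decomposition $G=K\exp(\mathfrak a^+)K$. Every $G$-module has a Euclidean structure for which $K$ acts orthogonally and $\mathfrak a$ acts symmetrically \cite{Mos}. The \emph{support} of $\chi\in\mathfrak a^*$ is the set of simple restricted roots not orthogonal to $\chi$.

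Let $V$ be a $G$-module, irreducible under $\mathfrak g$, whose highest restricted weight $\chi$ has a one-dimensional weight space $\R\ee$. For a simple root $\alpha$, one has $\mathfrak g_{-\alpha}\ee\neq0$ exactly when $\alpha\in\supp\chi$. Hence every weight other than $\chi$ is obtained by subtracting simple roots from some $\chi-\alpha$ with $\alpha\in\supp\chi$. For $g\in K\exp(H)K$ with $H\in\mathfrak a^+$, this gives
\begin{equation}\label{eq:weights}
\log\|g\|=\chi(H),\qquad (\sigma_2/\sigma_1)(g)=\max_{\alpha\in\supp\chi}e^{-\alpha(H)}.
\end{equation}

\subsection{An adapted family of representations}\label{ssec:adapted}

\begin{prop}\label{prop:adapted}
Let $\ell=(\ell_0,\dots,\ell_r)$ be a tuple of Anosov length functions. There are a group $G$ and modules $V_1,\dots,V_m$ as above, with unit highest weight vectors $\ee_j$, and projective Anosov representations $\rho_j\colon\Gamma\to\mathrm{GL}(V_j)$ with limit maps $\xi_j,\xi_j^*$, which have the following properties.
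\begin{enumerate}
\item Each $\gamma\in\Gamma$ acts on all the $V_j$ through one element of $G$.
\item The highest weights $\chi_j$ have pairwise disjoint supports $O_j$.
\item There are $c_1,\dots,c_m\in\R^{r+1}$ and a homomorphism $\vartheta\colon\Gamma\to\R^{r+1}$ with
\begin{equation}\label{eq:decomp}
\ell=\sum_j\ell_{\rho_j}c_j+\vartheta .
\end{equation}
If the representations defining the $\ell_i$ have semisimple Zariski closures, then $\vartheta=0$.
\item Let $\mathcal O\subset\partial\Gamma$ be open and non-empty. Then $\bigcap_{\zeta\in\mathcal O}\xi_j^*(\zeta)=0$ for each $j$. If a multilinear form $Q$ on $V_1\times\dots\times V_m$ vanishes on $\xi_1(\zeta)\times\dots\times\xi_m(\zeta)$ for all $\zeta\in\mathcal O$, then $Q(g\ee_1,\dots,g\ee_m)=0$ for all $g\in G$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\pi$ be one of the representations defining the $\ell_i$. Let $U$ be the span of $\xi(\partial\Gamma)$, and put $U_0=U\cap\bigcap_\zeta\xi^*(\zeta)$. By \eqref{eq:limit} and minimality, a subspace invariant under a finite-index subgroup either lies in every $\xi^*(\zeta)$ or contains $U$. So every finite-index subgroup acts irreducibly on $U/U_0$.

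The limits in \eqref{eq:limit} induce non-zero maps on $U/U_0$. The norm of $\pi(\gamma)$ on this quotient is therefore comparable to $\|\pi(\gamma)\|$. Since $\sigma_2/\sigma_1=\|\Lambda^2\cdot\|/\|\cdot\|^2$, the quotient is projective Anosov, and it has the same spectral radii. Normalizing its determinant changes $\ell_\pi$ by a homomorphism. That homomorphism is zero if $\pi$ has semisimple Zariski closure.

We may thus work with representations $\pi_i$, on spaces $W_i$, that are irreducible under all finite-index subgroups. Let $G\subset\prod_i\mathrm{SL}^\pm(W_i)$ be the Zariski closure of the set of all lifts of the elements $(\pi_i(\gamma))_i$. Its Zariski identity component $G^\circ$ is irreducible on each $W_i$, hence reductive. A central element of $G^\circ$ preserves an attracting line in each $W_i$, so it acts on $W_i$ as $\pm1$. Therefore $\mathfrak g$ is semisimple. The Anosov property forces the highest weight $\psi_i$ of $W_i$ to have a one-dimensional weight space.

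The stabilizer $K^+$ of $\mathfrak a^+$ in $K$ meets every component of $G$ and permutes the simple roots. It fixes each $\psi_i$, by \eqref{eq:weights}. Let $O_1,\dots,O_m$ be its orbits in $\bigcup_i\supp\psi_i$. Let $\mathfrak n_j$ be the sum of the root spaces of the positive roots in which some element of $O_j$ occurs. The normalizer of $\mathfrak n_j$ is a parabolic subalgebra, which contains $\mathfrak g_{-\alpha}$, for $\alpha$ simple, exactly when $\alpha\notin O_j$. So the top exterior power of $\mathfrak n_j$ is a highest weight line $\R\ee_j$ in an exterior power of $\mathfrak g$, and its weight $\chi_j$ has support $O_j$. It generates an irreducible $\mathfrak g$-module $V_j$. This module is $G$-invariant because $K^+$ fixes the line.

Two lifts of $\gamma$ differ by a central element, so we obtain representations $\rho_j$ satisfying (1) and (2). They are projective Anosov by \eqref{eq:weights}. The $\chi_j$ form a basis of the $K^+$-invariant forms supported in $\bigcup_jO_j$, so each $\psi_i$ is a linear combination of them. Applying \eqref{eq:weights} to the powers of $\gamma$ shows that $\ell_{\pi_i}$ is the same combination of the $\ell_{\rho_j}$. This proves (3).

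For (4), let $\Gamma_0$ be the finite-index subgroup of elements having a lift in $G^\circ$. Cover $\partial\Gamma$ by finitely many sets $\gamma_i\mathcal O$ with $\gamma_i\in\Gamma_0$, and fix $\zeta_0\in\partial\Gamma$. By \eqref{eq:limit}, there is $k\in K$ with $\xi_j(\zeta_0)=\R k\ee_j$ for all $j$. The function $g\mapsto\prod_iQ(\gamma_i^{-1}gk\ee_1,\dots,\gamma_i^{-1}gk\ee_m)$ vanishes on the lifts of $\Gamma_0$, hence on $G^\circ$. As $G^\circ$ is an irreducible variety, one factor vanishes identically. Since $G^\circ kK^+=G$, the claim on $Q$ follows.

Similarly, let $v$ lie in $\xi_j^*(\zeta)$ for all $\zeta\in\mathcal O$, and let $\varphi$ be a linear form with kernel $\xi_j^*(\zeta_0)$. Then $\prod_i\varphi(g^{-1}\gamma_iv)$ vanishes on $G^\circ$. One factor vanishes identically, so $v=0$ by irreducibility of $V_j$.
\end{proof}

For $b\in\R^{r+1}$ we write $b_j=b\cdot c_j$, where $1\leq j\leq m$. If all the $b_j$ vanish, then $b\cdot\ell$ is a homomorphism. So in the independent case
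\begin{equation}\label{eq:inj}
\max_j|b_j|\geq c|b|\qquad\text{for all }b\in\R^{r+1}.
\end{equation}

\subsection{Symbolic coding}\label{ssec:coding}

In a finite directed graph, a \emph{word} is a non-empty finite path of edges, and a \emph{cycle} is a closed word up to cyclic permutation. Let $\Sigma$ be the space of infinite forward paths $x=x_0x_1\cdots$, with shift $\sigma$. The cylinder $[w]\subset\Sigma$ consists of the paths beginning with $w$. We write a concatenation only when it is a path. If the edges are labelled by elements of $\Gamma$, then $g_w$ denotes the product of the labels along $w$.

Suppose that $|g_w|\geq c|w|-C$ for all words, so that paths trace uniform quasi-geodesics in $\Gamma$. Then $x\in\Sigma$ has an endpoint $x^+=\lim g_{x_0\cdots x_n}\in\partial\Gamma$. Likewise, an infinite backward path $y=\cdots y_{-2}y_{-1}$ has an endpoint $y^-=\lim g_{y_{-n}\cdots y_{-1}}^{-1}$.

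\begin{prop}\label{prop:coding}
There is a strongly connected aperiodic labelled graph with the following properties.
\begin{enumerate}
\item $|g_w|\geq c|w|-C$ for all words $w$.
\item For each vertex, the endpoints of the forward paths starting there contain a non-empty open subset of $\partial\Gamma$. The same holds for the backward paths ending there.
\item After removing a set of \emph{exceptional} cycles and a set of \emph{exceptional} classes, $w\mapsto[g_w]$ is a bijection from cycles to $[\Gamma]$, compatible with taking powers.
\item There are a word $W$ and a finite set $\mathcal F\subset\Gamma$ with the following property. Exceptional cycles do not contain $W$. For every exceptional class there are a representative $\gamma$, a path $x\in\Sigma$ not containing $W$, and a prefix $w$ of $x$, such that $\gamma^+=x^+$ and $\gamma\in g_w\mathcal F$.
\end{enumerate}
\end{prop}

\begin{proof}
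Since $\Gamma$ has a projective Anosov representation, its geodesic flow can be realized as a transitive metric Anosov flow on a compact quotient $\Gamma\backslash(\partial^2\Gamma\times\R)$, where $\partial^2\Gamma$ is the set of pairs of distinct boundary points \cite[\S\S4--5]{BCLS}. The action of $\Gamma$ is free and proper. The flow lines are uniform quasi-geodesics joining their two coordinates. Closed orbits correspond to primitive classes.

We use the following output of the construction of Bowen and Pollicott \cite{Bow,Pol}; see also \cite{CLT}. The flow has Markov families of cross-sections of arbitrarily small size, with strongly connected transition graph. A suspension of the two-sided shift maps continuously onto the flow, preserving time. There is a closed nowhere dense set $Y$, swept out in bounded time by the boundaries of the sections, such that a closed orbit not contained in $Y$ has exactly one preimage. That preimage is a closed orbit of the same period.

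Choose a lift of each section. Label each transition by the element of $\Gamma$ that carries the chosen lift of the second section to the lift actually reached from the chosen lift of the first. If the graph has period $p>1$, replace it by the graph of paths of length $p$ between the vertices of one cyclic class, and multiply the labels. The suspension is unchanged. Return times are bounded above and below, so (1) holds.

Since the coding is onto, countably many translates of the closed sets of forward endpoints in (2) cover $\partial\Gamma$. By Baire's theorem one of these sets has interior. By strong connectedness each of the others contains a translate of it. The backward case is the same.

Call a cycle or a class exceptional if its closed orbit lies in $Y$. This gives (3). The preimage of the complement of $Y$ is open and non-empty. So there is a word $W$ such that the orbit coded by any sequence containing $W$ leaves $Y$. Given an exceptional class, choose a coding of its orbit, with forward half $x$. Let $\gamma$ be the representative of the class that translates the corresponding lifted flow line forward. Let $w$ be the shortest prefix of $x$ whose flow time is at least the translation time of $\gamma$. By properness, $g_w^{-1}\gamma$ lies in a fixed finite set.
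\end{proof}

\subsection{The vector-valued potential}

For $x\in\Sigma$, let $\xi_j(x)$ denote a unit vector spanning $\xi_j(x^+)$. For a word $u$, define
\[
\tau_u(x)=\sum_j\log\|\rho_j(g_u)\xi_j(x)\|\,c_j+\vartheta(g_u)\in\R^{r+1},\qquad d_j(u)=(\sigma_2/\sigma_1)(\rho_j(g_u)).
\]
Then $\tau_u(x)$ is the Birkhoff sum of length $|u|$, along $ux$, of the potential $\tau(x)=\tau_{x_0}(\sigma x)$. For a closed word $w$ we have $\tau_w(w^\infty)=\ell(g_w)$.

\begin{lem}\label{lem:distortion}
There are $\theta\in(0,1)$ and $C,c>0$ such that, for all $j$:
\begin{enumerate}
\item $\|\rho_j(g_u)\xi_j(x)\|\geq c\|\rho_j(g_u)\|$ whenever $ux\in\Sigma$;
\item $d_j(w)\leq C\theta^{2|w|}$, \ $d_j(uw)\leq Cd_j(u)d_j(w)$, \ and $d_j(wv)\geq C^{-|v|}d_j(w)$;
\item $\big|\log\|\rho_j(g_u)\xi_j(x)\|-\log\|\rho_j(g_u)\xi_j(x')\|\big|\leq Cd_j(w)$ whenever $x,x'\in[w]$ and $uw$ is a word.
\end{enumerate}
\end{lem}

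\begin{proof}
If (1) fails along paths $u_nx_n$, then $|u_n|\to\infty$, and we may assume that $g_{u_n}^{-1}\to\zeta'$ and $x_n^+\to\zeta$. Uniform quasi-geodesics through the identity join $g_{u_n}^{-1}$ to $x_n^+$, so $\zeta\ne\zeta'$. This contradicts \eqref{eq:limit}.

The first and last inequalities in (2) follow from the Anosov property and the finiteness of the set of labels. Applying (1) twice gives $\|\rho_j(g_{uw})\|\geq c^2\|\rho_j(g_u)\|\|\rho_j(g_w)\|$. The middle inequality follows, because $\|\Lambda^2\cdot\|$ is submultiplicative.

For $x,x'\in[w]$, item (1) gives $\|\xi_j(x)\wedge\xi_j(x')\|\leq c^{-2}d_j(w)$. With a suitable choice of signs, $\|\xi_j(x)-\xi_j(x')\|\leq Cd_j(w)$. A further use of (1) gives (3).
\end{proof}

Our gauge for cylinders is
\[
D_b(w)=\max_j|b_j|\,d_j(w).
\]
Write $\Phi_u=b\cdot\tau_u$. Lemma \ref{lem:distortion} gives the following bounds, with a constant independent of $b$:
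\begin{equation}\label{eq:gauge}
\osc_{[w]}\Phi_u\leq CD_b(w),\qquad D_b(uw)\leq C\theta^{|u|}D_b(w),\qquad D_b(wv)\leq C\theta^{|v|}D_b(w).
\end{equation}
Here $\osc_Ef$ is the diameter of $f(E)$.

\subsection{Thermodynamic formalism}\label{ssec:thermo}

Our reference is \cite[Chapters 2--4]{PP}. Let $C^\theta$ be the space of functions on $\Sigma$ with finite norm $\|f\|_\theta=\|f\|_\infty+\sup_w\theta^{-|w|}\osc_{[w]}f$. By Lemma \ref{lem:distortion}, $\tau$ belongs to $C^{\theta^2}\subset C^\theta$. For $z=a+ib\in\mathbb C^{r+1}$, the transfer operator $L_z$ is given by
\[
L_z^nf(x)=\sum_{|u|=n}e^{-z\cdot\tau_u(x)}f(ux).
\]
Let $P(a)$ be the pressure of $-a\cdot\tau$, and $\mu=\mu_a$ its equilibrium state. Let $h_a>0$ be the eigenfunction of $L_a$ with eigenvalue $e^{P(a)}$. From now on $a$ ranges over a compact set $A$, and constants are uniform in $a\in A$. The weights
\[
p_u(x)=e^{-a\cdot\tau_u(x)-|u|P(a)}\,h_a(ux)/h_a(x)
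\]
satisfy $\sum_{|u|=n}p_u=1$ and $\int\sum_{|u|=n}p_u(x)f(ux)\,d\mu(x)=\int f\,d\mu$. By Lemma \ref{lem:distortion},
\begin{equation}\label{eq:gibbs}
p_u(x)\asymp\mu[u],\qquad\mu[wv]\asymp\mu[w]\mu[v],\qquad\osc_{[w]}\log p_u\leq C\theta^{|w|}.
\end{equation}

\begin{lem}\label{lem:exceptional}
There are $\eta,C>0$ such that, if $a\in A$ and $P(a)\leq\eta$, then the sum of $e^{-a\cdot\ell}$ over all exceptional cycles and all exceptional classes is at most $C$.
\end{lem}

\begin{proof}
Every word can be prolonged by a word of a fixed length that contains $W$. By \eqref{eq:gibbs}, the conditional probability of doing so is bounded below. So the cylinders of length $n$ that avoid $W$ have total measure at most $Ce^{-cn}$. Using \eqref{eq:gibbs} again, we find
\[
\sum_{w\text{ avoids }W}\sup_xe^{-a\cdot\tau_w(x)}\leq C\sum_ne^{n(P(a)-c)}.
\]
This handles the cycles. For a class, take $\gamma,x,w$ as in Proposition \ref{prop:coding}(4). Then
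\[
\log\|\rho_j(g_w)\xi_j(\sigma^{|w|}x)\|=-\log\|\rho_j(g_w)^{-1}\xi_j(x)\|=\ell_{\rho_j}(\gamma)+O(1),
\]
so $\ell(\gamma)=\tau_w(\sigma^{|w|}x)+O(1)$. Each $w$ arises from at most $|\mathcal F|$ classes.
\end{proof}

\subsection{Non-integrability}\label{ssec:UNI}

Define
\[
\Delta(u,u';x,x')=\Phi_u(x)-\Phi_u(x')-\Phi_{u'}(x)+\Phi_{u'}(x').
\]
By \eqref{eq:gauge}, $|\Delta|\leq CD_b(w)$ for $x,x'\in[w]$. The next lemma shows that this bound is attained, up to a constant, on a definite proportion of every long cylinder and for every $b$.

\begin{lem}[Non-integrability lemma]\label{lem:UNI}
There are $\delta_*>0$ and integers $n_0,n_1$ with the following property. For every $b$ and every word $w$ with $|w|\geq n_0$, there are words $t,t',v,v'$ of length $n_1$ such that $twv$ and $t'wv'$ are words and
\[
|\Delta(u,u';x,x')|\geq\delta_*D_b(w)
\]
whenever $u$ ends in $t$, $u'$ ends in $t'$, $x\in[wv]$ and $x'\in[wv']$.
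\end{lem}

\begin{proof}
For a backward path $y$, let $\varphi_j(y)$ be a linear form with kernel $\xi_j^*(y^-)$. Let $u,u'$ be longer and longer terminal segments of backward paths $y,y'$. By \eqref{eq:limit}, $\Delta(u,u';x,x')$ converges to
\[
\Delta(y,y';x,x')=\sum_jb_j\log\left|\frac{\varphi_j(y)(\xi_j(x))\;\varphi_j(y')(\xi_j(x'))}{\varphi_j(y)(\xi_j(x'))\;\varphi_j(y')(\xi_j(x))}\right|.
\]

\emph{Step 1.} We claim that there are $\delta_*$ and $n_0$ such that, if $|w|\geq n_0$, then $|\Delta(y,y';x,x')|\geq2\delta_*D_b(w)$ for some $y,y'$ and some $x,x'\in[w]$.

Suppose not. Then there are words $w_n$ with $|w_n|\to\infty$, and frequencies $b^{(n)}$ with $D_{b^{(n)}}(w_n)=1$, for which $\Delta(y,y';w_nx,w_nx')\to0$ for all admissible $y,y',x,x'$. We pass to subsequences freely. We may assume that all the $w_n$ have the same initial vertex and the same terminal vertex. We may also assume that $b^{(n)}_jd_j(w_n)\to\beta_j$, where $\max_j|\beta_j|=1$.

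Let $g_{w_n}$ act through $k_n\exp(H_n)l_n\in G$, with $k_n\to k$ and $l_n\to l$ in $K$. We may assume that the minimum of $\alpha(H_n)$ over $\alpha\in O_j$ is attained at a root $\alpha_j$ independent of $n$. On $V_j$ we have
\[
e^{-\chi_j(H_n)}\exp(H_n)=\Pi_j+d_j(w_n)B_{j,n}.
\]
Here $\Pi_j$ is the orthogonal projection to $\R\ee_j$, and $B_{j,n}$ is symmetric of norm one. The operator $B_{j,n}$ kills $\ee_j$ and is the identity on the weight space of $\chi_j-\alpha_j$. We may assume that $B_{j,n}\to B_j$.

Finally, assume that $g_{w_n}\to\zeta$ and $g_{w_n}^{-1}\to\zeta'$. By the quasi-geodesic property, $\zeta\neq y^-$ and $\zeta'\neq x^+$ for all admissible $y$ and $x$. By \eqref{eq:limit}, the operator $k\Pi_jl$ has image $\xi_j(\zeta)$ and kernel $\xi_j^*(\zeta')$. So there are vectors $X_j(x)$ and $Y_j(y)$, orthogonal to $\ee_j$, such that up to non-zero scalars
\[
l\,\xi_j(x)=\ee_j+X_j(x),\qquad\varphi_j(y)\circ k=\langle\ee_j+Y_j(y),\cdot\,\rangle.
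\]
Up to a factor independent of $x$ and a factor independent of $y$, the number $\varphi_j(y)\big(\rho_j(g_{w_n})\xi_j(x)\big)$ equals
\[
1+d_j(w_n)\big(\langle Y_j(y),B_jX_j(x)\rangle+o(1)\big).
\]
These factors cancel in $\Delta$. Since $d_j(w_n)\to0$, we obtain in the limit
\begin{equation}\label{eq:bilinear}
\sum_j\beta_j\big\langle Y_j(y)-Y_j(y'),\,B_j(X_j(x)-X_j(x'))\big\rangle=0
\end{equation}
for all admissible $y,y',x,x'$.

Fix $y,y'$ and consider the rational function
\[
\mathcal R(v_1,\dots,v_m)=\sum_j\beta_j\frac{\langle Y_j(y)-Y_j(y'),B_jv_j\rangle}{\langle\ee_j,v_j\rangle}.
\]
By \eqref{eq:bilinear}, it takes the same value at all the points $(l\xi_j(x))_j$. Subtracting this value and clearing denominators yields a multilinear form. By Propositions \ref{prop:coding}(2) and \ref{prop:adapted}(4), the function $g\mapsto\mathcal R(g\ee_1,\dots,g\ee_m)$ is constant wherever it is defined on $G$.

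Choose $j$ with $\beta_j\ne0$, and $Z\in\mathfrak g_{-\alpha_j}$ with $Z\ee_j\neq0$. The supports are disjoint, so $Z\ee_i=0$ for $i\neq j$. Moreover $B_jZ\ee_j=Z\ee_j$. Differentiating at the identity in the direction $Z$ therefore gives
\[
\langle Y_j(y)-Y_j(y'),Z\ee_j\rangle=0.
\]
Thus $\lambda=\langle Y_j(y),Z\ee_j\rangle$ does not depend on $y$. The non-zero vector $k(Z\ee_j-\lambda\ee_j)$ is then killed by $\varphi_j(y)$ for every admissible $y$. This contradicts Propositions \ref{prop:coding}(2) and \ref{prop:adapted}(4), and proves the claim.

\emph{Step 2.} Take $y,y',x,x'$ from Step 1. Let $t,t'$ consist of the last $n_1$ edges of $y,y'$. Let $wv,wv'$ be the prefixes of $x,x'$ of length $|w|+n_1$. If $u=u_1t$, then $\Phi_u(x)=\Phi_{u_1}(tx)+\Phi_t(x)$. By \eqref{eq:gauge}, the increments $\Phi_u(x)-\Phi_u(x')$ and $\Phi_t(x)-\Phi_t(x')$ differ by at most $CD_b(tw)$. The same holds for $t'$.

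So replacing $y,y'$ by any words ending in $t,t'$ changes $\Delta$ by at most $C\theta^{n_1}D_b(w)$. By \eqref{eq:gauge}, moving $x$ in $[wv]$ and $x'$ in $[wv']$ costs at most as much again. It remains to fix $n_1$ large.
\end{proof}

\section{Transfer operators at large frequencies}\label{sec:transfer}

In this section we assume only that $\ell$ has the form \eqref{eq:decomp} and that \eqref{eq:inj} holds. No positivity is needed, and $r=0$ is allowed.

\begin{thm}\label{thm:dolgopyat}
For every compact $A\subset\R^{r+1}$ and every $\delta>0$, there are $C,\eta>0$ such that
\[
\|L^n_{a+ib}f\|_\infty\leq C(1+|b|)\,e^{n(P(a)-\eta)}\|f\|_\theta
\]
for all $a\in A$, $|b|\geq\delta$, $n\geq1$ and $f\in C^\theta$.
\end{thm}

\subsection{A norm adapted to the frequency}

We work with the normalized operator $\cL_bf=e^{-P(a)}h_a^{-1}L_{a+ib}(h_af)$, for which
\[
\cL_b^Nf(x)=\sum_{|u|=N}p_u(x)e^{-i\Phi_u(x)}f(ux).
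\]
It does not increase the norm $\|\cdot\|_2$ of $L^2(\mu)$.

Put $D(w)=D_b(w)+\theta^{|w|}$. For $0<\kappa\leq1$, let $\cP_\kappa$ be the set of words $w$ such that $D(w)\leq\kappa$ and no shorter prefix of $w$ has this property. The corresponding cylinders form a finite partition of $\Sigma$. Let $\mathsf O_\kappa f(x)$ be the oscillation of $f$ on the cell containing $x$, and set
\[
|f|_b=\sup_{0<\kappa\leq1}\kappa^{-1}\|\mathsf O_\kappa f\|_2 .
\]
Note that $|f|_b\leq\|f\|_\theta$.

By \eqref{eq:gauge}, $D(uw)\leq\epsilon_ND(w)$ for $|u|=N$, where $\epsilon_N=C\theta^N$. We always take $N$ so large that $\epsilon_N\leq1$. If $w\in\cP_\kappa$, then $[uw]$ lies in a single cell of $\cP_{\epsilon_N\kappa}$. Hence
\begin{equation}\label{eq:nest}
\osc_{[uw]}f\leq\mathsf O_{\epsilon_N\kappa}f(ux)\qquad(w\in\cP_\kappa,\ x\in[w],\ |u|=N).
\end{equation}
In the next two lemmas, the constants are independent of $a$, $b$ and $N$.

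\begin{lem}\label{lem:LY}
There is $C_1>0$ such that $|\cL_b^Nf|_b\leq C_1\|f\|_2+C_1\epsilon_N|f|_b$.
\end{lem}

\begin{proof}
Let $w\in\cP_\kappa$ and $x,x'\in[w]$. By \eqref{eq:gauge} and \eqref{eq:gibbs}, the values of $p_ue^{-i\Phi_u}$ at $x$ and $x'$ differ by at most $C\kappa\,p_u(x)$. Also $p_u(x')\leq Cp_u(x)$. Together with \eqref{eq:nest}, this gives
\[
\mathsf O_\kappa(\cL_b^Nf)\leq C\kappa\,\cL_0^N|f|+C\cL_0^N(\mathsf O_{\epsilon_N\kappa}f).
\]
Take $L^2$ norms and divide by $\kappa$.
\end{proof}

\begin{lem}\label{lem:gain}
There is $\beta<1$ such that, for all sufficiently large $|b|$ and $N$,
\[
\|\cL_b^Nf\|_2\leq\beta\|f\|_2+\epsilon_N|f|_b.
\]
\end{lem}

\begin{proof}
Using \eqref{eq:gauge}, fix $\kappa$ so small that $|\Delta(u,u';x,x')|\leq\pi$ whenever $x,x'$ lie in one cell of $\cP_\kappa$. Let $w\in\cP_\kappa$. Since $d_j(w)\geq C^{-|w|}$ for all $j$, inequality \eqref{eq:inj} gives $|w|\geq c\log|b|-C$. So for large $|b|$ we have $|w|\geq\max(n_0,2)$. By the minimality of $w$ and Lemma \ref{lem:distortion}(2), $D(w)\geq c\kappa$. As $\theta^{|w|}$ is small, $D_b(w)\geq c\kappa/2$.

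Take $t,t',v,v'$ from Lemma \ref{lem:UNI}, and let $N\geq n_1$. Let $\mathcal U$ and $\mathcal U'$ be the sets of words of length $N$ that end in $t$ and $t'$ respectively. Then
\begin{equation}\label{eq:angle}
|e^{i\Delta(u,u';x,x')}-1|\geq c\qquad(u\in\mathcal U,\ u'\in\mathcal U',\ x\in[wv],\ x'\in[wv']).
\end{equation}

Put $F=\cL_b^Nf$ and $E_u(x)=e^{-i\Phi_u(x)}f(ux)-F(x)$. The weighted mean of the $E_u(x)$ is zero. So $\sum_up_u|E_u|^2=\cL_0^N|f|^2-|F|^2$, and integration gives
\begin{equation}\label{eq:variance}
\int\sum_{|u|=N}p_u|E_u|^2\,d\mu=\|f\|_2^2-\|F\|_2^2.
\end{equation}
For $x,x'\in[w]$, we have $f(ux)=e^{i\Phi_u(x)}(F(x)+E_u(x))$, and likewise at $x'$. Subtracting, we get
\begin{equation}\label{eq:transport}
\big|F(x')-e^{i(\Phi_u(x)-\Phi_u(x'))}F(x)\big|\leq R_u(x,x'):=|E_u(x)|+|E_u(x')|+\osc_{[uw]}f .
\end{equation}
Now take $u,u',x,x'$ as in \eqref{eq:angle}. Comparing \eqref{eq:transport} for $u$ and for $u'$ gives $c|F(x)|\leq R_u(x,x')+R_{u'}(x,x')$. For any $x''\in[w]$, \eqref{eq:transport} also gives $|F(x'')|\leq|F(x)|+R_u(x,x'')$. Therefore
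\[
|F(x'')|^2\leq C\big(R_u(x,x')^2+R_{u'}(x,x')^2+R_u(x,x'')^2\big).
\]

We average this inequality over five independent variables. The words $u\in\mathcal U$ and $u'\in\mathcal U'$ get the probabilities $\mu[u]/\mu[t]$ and $\mu[u']/\mu[t']$. The points $x,x',x''$ are distributed according to the normalized restrictions of $\mu$ to $[wv]$, $[wv']$ and $[w]$. Since $n_1$ is fixed, \eqref{eq:gibbs} shows that $\mu[t],\mu[t']\geq c$ and $\mu[wv],\mu[wv']\geq c\mu[w]$. It also shows that $\mu[u]\leq Cp_u$ on $[w]$. Hence
\[
\int_{[w]}|F|^2\,d\mu\leq C\int_{[w]}\sum_{|u|=N}p_u\big(|E_u|^2+(\osc_{[uw]}f)^2\big)\,d\mu .
\]
Sum over $w\in\cP_\kappa$, and use \eqref{eq:variance} and \eqref{eq:nest}. This yields
\[
\|F\|_2^2\leq C\big(\|f\|_2^2-\|F\|_2^2\big)+C\epsilon_N^2|f|_b^2,
\]
with $C$ independent of $N$. The lemma follows with $\beta^2=C/(C+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dolgopyat}]
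Choose $\lambda>0$ with $\beta'=\beta+\lambda C_1<1$. Then fix a large $N$ with $\epsilon_N(1+\lambda C_1)\leq\beta'\lambda$. By the two lemmas, for large $|b|$ the operator $\cL_b^N$ contracts the norm $\|f\|_2+\lambda|f|_b$ by the factor $\beta'$. Consequently,
\begin{equation}\label{eq:L2}
\|\cL_b^nf\|_2\leq Ce^{-cn}\|f\|_\theta\qquad\text{for all $n$ and all large }|b|.
\end{equation}
The bounds \eqref{eq:gauge} and \eqref{eq:gibbs} also give $\|\cL_b^nf\|_\theta\leq C(1+|b|)\|f\|_\theta$. By the spectral gap of $\cL_0$,
\[
|\cL_b^{2n}f|\leq\cL_0^n|\cL_b^nf|\leq\|\cL_b^nf\|_2+Ce^{-cn}\|\cL_b^nf\|_\theta\leq C(1+|b|)e^{-cn}\|f\|_\theta .
\]
Since $\cL_b$ does not increase the supremum norm, this proves the theorem for large $|b|$.

Now let $b\neq0$ be arbitrary. By \cite[Proposition 4.2 and Theorem 4.5]{PP}, the spectral radius of $\cL_b$ on $C^\theta$ is less than one, unless $e^{-ib\cdot\tau}f=e^{i\alpha}f\circ\sigma$ for some real $\alpha$ and some $f\in C^\theta$ with $|f|=1$. In the latter case, for every integer $k$, the function $f^k$ is an eigenfunction of $\cL_{kb}$ with eigenvalue of modulus one. This contradicts \eqref{eq:L2} for large $k$. The remaining parameters $(a,b)$ form a compact set, and $\cL_b$ depends continuously on them in operator norm. The bound is therefore uniform over them.
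\end{proof}

\subsection{Sums over closed words}

Let $Z_n(z)$ be the sum of $e^{-z\cdot\ell(g_w)}$ over the closed words of length $n$. The pressure $P$ extends holomorphically to a neighborhood of $A$. The following comparison is a simple form of an argument of Ruelle; see \cite{PP,Naud}.

\begin{prop}\label{prop:Zn}
Let $z=a+ib$ with $a\in A$.
\begin{enumerate}
\item There are $\delta_0,\eta>0$ such that $Z_n(z)=e^{nP(z)}+O(e^{n(P(a)-\eta)})$ for $|b|\leq\delta_0$.
\item For every $\delta>0$ there is $\eta>0$ such that $Z_n(z)=O\big((1+|b|)e^{n(P(a)-\eta)}\big)$ for $|b|\geq\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $k=\lceil\eps n\rceil$, where $\eps>0$ is small. Choose a point $x_v\in[v]$ for each word $v$ of length $k$. The terms of $L_z^n\mathbf 1_{[v]}(x_v)$ are indexed by the closed words $w$ of length $n$ that begin with $v$. For these words, $|\tau_w(x_v)-\tau_w(w^\infty)|\leq C\theta^k$. So
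\[
Z_n(z)=\sum_{|v|=k}L_z^n\mathbf 1_{[v]}(x_v)+O\big((1+|b|)\theta^ke^{nP(a)}\big).
\]
Since $\sum_{|v|=k}\|\mathbf 1_{[v]}\|_\theta\leq C^k$, Theorem \ref{thm:dolgopyat} gives (2) once $\eps$ is small enough.

For small $|b|$, analytic perturbation theory gives
\[
L_z^nf=e^{nP(z)}\nu_z(f)h_z+O\big(e^{n(P(a)-c)}\|f\|_\theta\big).
\]
Here $\nu_z$ is a uniformly bounded functional on $C^\theta$, $\nu_z(h_z)=1$, and $\re P(z)\leq P(a)$. The same theory on $C^{\theta^2}$ shows that $h_z$ is uniformly bounded in $C^{\theta^2}$. So the step function $\sum_vh_z(x_v)\mathbf 1_{[v]}$ is within $C\theta^k$ of $h_z$ in $C^\theta$. Hence $\sum_v\nu_z(\mathbf 1_{[v]})h_z(x_v)=1+O(\theta^k)$. This proves (1) for small $\eps$.
\end{proof}

\section{The Manhattan function and the Correlation Theorem}\label{sec:corr}

We return to Anosov length functions with $\ell_0\geq c|\cdot|_\infty$. Until \S\ref{ssec:dependent} they are independent. We write $z=(z_0,z')\in\mathbb C\times\mathbb C^r$, and similarly for $a$.

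\subsection{The Manhattan function}

\begin{lem}\label{lem:manhattan}
The function $q$ is characterized by $P(q(s),s)=0$. It is real analytic with positive definite Hessian. The map $-\nabla q$ is a diffeomorphism from $\R^r$ onto $J$, and $M>0$ on $J$.
\end{lem}

\begin{proof}
For closed words, $\ell_0(g_w)\geq c|w|$. Periodic measures are dense among invariant measures, so $\partial P/\partial a_0=-\int\tau\cdot(1,0)\,d\mu_a\leq-c$. Thus $P(\cdot,s)$ has a unique zero, which is analytic in $s$. Proposition \ref{prop:Zn}(1) gives $Z_n(a)\sim e^{nP(a)}$. By Proposition \ref{prop:coding}(3) and Lemma \ref{lem:exceptional}, the series $\sum_{[\gamma]}e^{-a\cdot\ell(\gamma)}$ converges if $P(a)<0$ and diverges if $P(a)=0$. So the zero is $q(s)$.

If $b\cdot\tau$ were cohomologous to a constant for some $b\neq0$, we would have $|Z_n(a+ib)|=Z_n(a)$, contrary to Proposition \ref{prop:Zn}(2). Hence $P$ has positive definite Hessian \cite[Proposition 4.12]{PP}. Differentiating $P(q(s),s)=0$ twice shows that the same is true of $q$.

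Put $q_\infty(s)=\sup_\gamma\big(-s\cdot\ell'(\gamma)/\ell_0(\gamma)\big)$. Summing over the powers of one element shows that $q\geq q_\infty$. Comparing series term by term shows that $q\leq q_\infty+q(0)$. Now $\omega\in J$ if and only if $q_\infty(s)+s\cdot\omega>0$ for all $s\ne0$. By the two inequalities, this holds if and only if the strictly convex function $q(s)+s\cdot\omega$ tends to $+\infty$ at infinity. That is equivalent to its having a critical point. Its minimum $M(\omega)$ is then positive, because $q(0)>0$ and $q\geq q_\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We must prove the count \eqref{eq:main} and the expansion \eqref{eq:expansion}. Throughout, $\omega\in\Omega$, $s=s(\omega)$, $M=M(\omega)$ and $E=(T,T\omega)+B$. All constants are uniform in $\omega$ and $B$. We take for $A$ a compact neighborhood of the set of points $(q(s),s)$.

Consider the measure
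\[
\mm=\sum_{n\geq1}\frac1n\sum_{w\text{ closed},\ |w|=n}\delta_{\ell(g_w)}
\]
on $\R^{r+1}$. It gives weight $1/k$ to a cycle which is the $k$-th power of a primitive one.

\smallskip
\emph{Step 1: from classes to cycles.} Apply Lemma \ref{lem:exceptional} at $a=(q(s)-\eps,s)$, with $\eps>0$ small. On $E$ we have $a\cdot X=(M-\eps)T+O(1)$. So $O(e^{(M-\eps)T})$ exceptional cycles and classes have their length vector in $E$.

Next take $a=(q(s)+\eps,s)$ with $\eps=\frac12\min_\Omega M$. Then $\sum_{[\gamma]}e^{-a\cdot\ell(\gamma)}$ is uniformly bounded. If $\ell(\gamma^k)\in E$ with $k\geq2$, then $k=O(T)$ and $a\cdot\ell(\gamma)\leq\frac34MT+O(1)$. So there are $O(Te^{3MT/4})$ proper powers with length vector in $E$.

By Proposition \ref{prop:coding}(3), it now suffices to prove \eqref{eq:main} with $\mm(E)$ on the left. This covers both all classes and primitive classes.

\smallskip
\emph{Step 2: the Laplace transform.} For $P(\re z)<0$, put
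\[
\mathcal Z(z)=\sum_n\frac{Z_n(z)}n,\qquad\mathcal Y(z)=-\frac{\partial\mathcal Z}{\partial z_0}=\int X_0e^{-z\cdot X}\,d\mm(X).
\]
By Proposition \ref{prop:Zn}(1), $\mathcal Z+\log(1-e^P)$ extends holomorphically and boundedly to a ball of fixed radius about $(q(s),s)$. On a smaller such ball, $1-e^{P(z)}$ equals $z_0-q(z')$ times a nowhere vanishing holomorphic function. So there is $\delta_1>0$ such that $\mathcal Y(z)-(z_0-q(z'))^{-1}$ is holomorphic and bounded on the ball of radius $2\delta_1$.

Choose $\delta\leq\delta_1/2$ so small that, for real $|t|\leq\delta$,
\begin{equation}\label{eq:saddle}
|q(s+it)-q(s)|\leq\delta_1/2,\qquad\re q(s+it)\leq q(s)-c|t|^2.
\end{equation}
Proposition \ref{prop:Zn}(2) and Cauchy's estimate give $\eta_1\in(0,\delta_1/2)$ with the following property. The function $\mathcal Y$ continues holomorphically, with the bound $O(1+|b|)$, to the points with $|a_0-q(s)|\leq\eta_1$, $a'=s$ and $|b|\geq\delta$.

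It follows that, for every $t\in\R^r$, the function
\[
\mathcal Y_t(z_0)=\mathcal Y(z_0,s+it)-\frac{\mathbf 1_{\{|t|\leq\delta\}}}{z_0-q(s+it)}
\]
is holomorphic on the strip $|\re z_0-q(s)|\leq\eta_1$, and is $O(1+|b|)$ there. Indeed, if $|t|\leq\delta$ and $|z_0-q(s)|\leq\delta_1$, we are in the ball. At every other point $|b|\geq\delta$, and the subtracted term is bounded.

\smallskip
\emph{Step 3: inversion.} Let $F$ be smooth with compact support in $\{X_0>0\}$, and put $\widetilde F(z)=\int F(X)X_0^{-1}e^{z\cdot X}\,dX$. Fourier inversion gives
\[
\int F\,d\mm=\frac1{(2\pi)^{r+1}}\int_{\re z=(q(s)+\eta_1,\,s)}\widetilde F(z)\mathcal Y(z)\,db.
\]
For $X_0>0$, the inverse Laplace transform of $(z_0-q(s+it))^{-1}$ is $e^{X_0q(s+it)}$. So the term subtracted in $\mathcal Y_t$ contributes exactly $\int F\Psi_s\,dX$. In the remainder we move the contour to $\re z_0=q(s)-\eta_1$, and obtain
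\begin{equation}\label{eq:smooth}
\Big|\int F\,d\mm-\int F\Psi_s\,dX\Big|\leq C\int_{\re z=(q(s)-\eta_1,\,s)}|\widetilde F(z)|(1+|b|)\,db .
\end{equation}

For small $\kappa>0$, choose smooth functions $0\leq F^-\leq\mathbf 1_E\leq F^+\leq1$ that agree outside the $\kappa$-neighborhood of $\partial E$, and whose derivatives of order $k$ are $O(\kappa^{-k})$. Since $E$ is convex and of bounded diameter, this neighborhood has volume $O(\kappa)$. By \eqref{eq:saddle}, $|\Psi_s|\leq Ce^{MT}$ on it. Integration by parts gives
\[
|\widetilde F^\pm(z)|\leq Ce^{(M-\eta_1)T}(1+\kappa|b|)^{-r-3}
\]
on the new contour. As $\mm$ is positive, \eqref{eq:smooth} yields
\[
\Big|\mm(E)-\int_E\Psi_s\,dX\Big|\leq Ce^{MT}\big(\kappa+\kappa^{-r-2}e^{-\eta_1T}\big).
\]
The choice $\kappa=e^{-\eta_1T/(r+3)}$ proves \eqref{eq:main}.

\smallskip
\emph{Step 4: the expansion.} Put $\Lambda(t)=q(s+it)-q(s)+it\cdot\omega$. By \eqref{eq:Psi},
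\[
\Psi_s\big((T,T\omega)+X\big)=\frac{e^{MT+q(s)X_0+s\cdot X'}}{(2\pi)^r(T+X_0)}\int_{|t|\leq\delta}e^{T\Lambda(t)}e^{X_0(q(s+it)-q(s))+it\cdot X'}\,dt .
\]
We have $\Lambda(0)=0$, $\nabla\Lambda(0)=0$ and $\Lambda''(0)=-q''(s)$. By \eqref{eq:saddle}, $\re\Lambda(t)\leq-c|t|^2$. The method of stationary phase with a complex phase \cite[Theorem 7.7.5]{Hor} expands the integral as $(2\pi/T)^{r/2}(\det q''(s))^{-1/2}$ times an asymptotic series in $1/T$ with leading term one. The expansion is uniform in the parameters. Its coefficients are linear in the derivatives at $t=0$ of the second exponential, so they are polynomials in $X$. Expanding $(T+X_0)^{-1}$ gives \eqref{eq:expansion}.\qed

\subsection{The dependent case}\label{ssec:dependent}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Let $b$ be a unit vector such that $b\cdot\ell$ is a homomorphism. If $\ell_0(\gamma)\leq T$, then $|\gamma|_\infty\leq CT$. The image of $\gamma$ in $H_1(\Gamma;\mathbb Z)/\text{torsion}\cong\mathbb Z^k$ then has norm $O(T)$. So $b\cdot\ell$ takes $O(T^k)$ values on these classes.

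Given a unit cube, consider the concentric cube of side $1/2$. On it, $b\cdot X$ ranges over an interval of length at least $1/2$. At some point of it, $b\cdot X$ is therefore at distance at least $cT^{-k}$ from all of those values. For large $T$, the cube of side $T^{-k-1}$ centered at this point contains no $\ell(\gamma)$.
\end{proof}

\section{Hitchin representations and convex projective surfaces}\label{sec:hitchin}

We first identify the independent families in the semisimple case.

\begin{lem}\label{lem:ss}
Let $\ell_0,\dots,\ell_r$ be Anosov length functions defined by representations with semisimple Zariski closures. If they are linearly independent, then they are independent.
\end{lem}

\begin{proof}
By Proposition \ref{prop:adapted}(3), any linear combination of the $\ell_i$ has the form $\sum_j\beta_j\ell_{\rho_j}$. Suppose that it equals a homomorphism $\vartheta$, and that some $\beta_j$ is non-zero. The scalar function $\sum_j\beta_j\ell_{\rho_j}-\vartheta$ has the form \eqref{eq:decomp} and satisfies \eqref{eq:inj}, so Section \ref{sec:transfer} applies to it. This function vanishes identically, so $Z_n(i)=Z_n(0)\sim e^{nP(0)}$. That contradicts Proposition \ref{prop:Zn}(2). Hence all the $\beta_j$ vanish. The combination is zero, and so it is trivial.
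\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:hitchin} and \ref{thm:convex}]
By Labourie \cite{Lab}, a Hitchin representation $\rho$ into $\mathrm{PSL}(n,\R)$ is irreducible, and $\Lambda^k\rho$ is projective Anosov for $1\leq k<n$. The proof of Proposition \ref{prop:adapted} shows that $\rho$, and hence each $\Lambda^k\rho$, has semisimple Zariski closure. The function $\ell_\rho^\phi$ is a linear combination of the $\ell_{\Lambda^k\rho}$. It is bounded below by $c|\cdot|_\infty$, by the Anosov property. The first assertion of Theorem \ref{thm:hitchin} now follows from Lemma \ref{lem:ss}.

Let $L_1\ne L_2$ be two such functions, each normalized to have entropy one. They are not proportional, so they are independent. The normalization gives $q(0)=1$ and $q(1)=0$. By the mean value theorem and Lemma \ref{lem:manhattan}, there is a unique $s_*$ with $q'(s_*)=-1$, and it lies in $(0,1)$. In particular $1\in J$. Since $J\subset(0,\infty)$, the function $q$ is strictly decreasing, so $q_*>0$. Strict convexity gives $M=q_*+s_*<1$.

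Apply Theorem \ref{thm:main} with $\ell=(L_1,L_2)$, $\omega=1$, $T=x$ and $B=(0,\eps_1)\times(0,\eps_2)$. Formula \eqref{eq:main} is the first formula of Theorem \ref{thm:convex}. For the second, integrate \eqref{eq:expansion} over $B$. When $\eps_1\eps_2\geq e^{-\eta x/2}$, the error in \eqref{eq:main} is $O(x^{3/2}e^{-\eta x/2})$ relative to the main term.

Finally, convex projective structures are the Hitchin representations with $n=3$ \cite{CG}, and the Hilbert length is $\ell^\phi_\rho$ with $\phi$ equal to half the sum of the two simple roots.
\end{proof}

One might hope that the asymptotic formula holds whenever its main term is exponentially large. This is false, already for hyperbolic surfaces.

\begin{example}\label{ex:arith}
Let $\rho_1$ be a closed arithmetic hyperbolic surface whose traces are integers. Such a surface comes from a torsion-free group of norm-one units in an indefinite division quaternion algebra over $\mathbb Q$. Given $\lambda\in(1,2)$, choose a nearby hyperbolic structure $\rho_2\neq\rho_1$ with $L_2\leq\lambda L_1$. Then $q_*L_1+s_*L_2\leq\lambda ML_1$. Comparing abscissae of convergence gives $M\geq1/\lambda>1/2$.

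All the values of $L_1$ are among the numbers $x_n=2\operatorname{arccosh}(n/2)$ with $n\geq3$. These satisfy $x_{n+1}-x_n\geq2/(n+1)\geq e^{-x_n/2}$. Therefore
\[
\mathcal N(x_n;e^{-x_n/2},1)=0,
\]
while the main term of Theorem \ref{thm:convex} has order $x_n^{-3/2}e^{(M-1/2)x_n}$. So $\eta\leq1/2$ for this pair, although $M$ can be taken arbitrarily close to one.
\end{example}

Our method does not determine the best exponent, and we leave the following question open.

\begin{que}
For every pair of convex projective structures with $L_1\neq L_2$ and every $\eta<M/2$, does the leading asymptotic of Theorem \ref{thm:convex} hold throughout the range $\eps_1\eps_2\geq e^{-\eta x}$?
\end{que}

\end{document}
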